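\documentclass[sigconf,nonacm]{acmart}

\usepackage{mathtools}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}

\AtEndPreamble{
    \theoremstyle{acmdefinition}
    \newtheorem{remark}[theorem]{Remark}
}

\title{Sharp Preservation Theorems for Factor Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When does the output of a deterministic finite-state transducer inherit factor frequencies from its input?
Berth\'e, Goulet-Ouellet, Karimov, Perrin and Vahanwala showed that Boshernitzan's condition $\limsup n\epsilon(n)>0$ suffices, where $\epsilon(n)$ is the least frequency of a factor of length $n$.
We weaken this to the divergence of $\sum n\epsilon(n)/P(n)$, where $P$ is the factor complexity.
In particular, $\sum n\epsilon(n)^2=\infty$ suffices, and we prove that this threshold is exact: every non-increasing lower bound on $\epsilon$ for which the series converges is met by a counterexample.
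Along the way, we obtain the optimal form of Boshernitzan's criterion for unique ergodicity, and answer a question of the above authors.
\end{abstract}

\maketitle

\section{Introduction}

Many infinite words that arise in dynamics, such as Sturmian and primitive morphic words, are statistically regular: every factor occurs with a frequency, and this frequency can be read off any long window. This is the combinatorial face of \emph{unique ergodicity}. It can, however, be destroyed by a single bit of memory. Veech \cite{veech69} found codings $x$ of irrational rotations for which the two-state transducer that tracks the parity of the number of $1$s read so far produces a word without frequencies (see also \cite{chaika}).

Let us call a word $x$ \emph{robust} if every infinite word $\A(x)$ obtained from it by a deterministic transducer $\A$ has uniform factor frequencies. Write $\epsilon(n)$ for the least frequency of a length-$n$ factor of $x$, and $\kappa(n)=n\epsilon(n)$. Boshernitzan's condition, or \emph{Condition (B)}, asks that $\limsup\kappa(n)>0$. It implies unique ergodicity \cite{bosh92}. The main theorem of Berth\'e, Goulet-Ouellet, Karimov, Perrin and Vahanwala \cite[Thm.~7.1]{source} is that transducers preserve Condition (B), so that the words satisfying it are robust. To our knowledge, this is the most general result of its kind. It leaves two questions.
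\begin{enumerate}
    \item Is there a robust word that violates Condition (B)? This is posed as an open problem in \cite[Sec.~8]{source}.
    \item If so, exactly which lower bounds on $\kappa$ force a word to be robust?
\end{enumerate}

We answer both. Writing $P$ for the factor complexity, we say that $x$ satisfies \emph{Condition (D)}, for divergence, if
\[
\sum_{n\ge 1}\frac{\kappa(n)}{P(n)}=\infty .
\]
This follows from $\sum\kappa(n)^2/n=\infty$, which in turn follows from Condition (B). For words of linear complexity, it already follows from $\sum\epsilon(n)=\infty$. We show that Condition (D) implies unique ergodicity (Thm.~\ref{thm:criterion}). Our main result is that transducers preserve it (Thm.~\ref{thm:main}), and hence that it implies robustness.

Can the hypothesis be weakened any further? As a lower bound on frequencies, it cannot. For \emph{every} non-increasing $\varphi$ with $\sum n\varphi(n)^2<\infty$, we construct a uniformly recurrent word with uniform frequencies and $\epsilon(n)\ge\varphi(n)$ for large $n$, on which the parity transducer outputs a word without letter frequencies (Thm.~\ref{thm:sharp}). This settles the second question. The trade-off between $\kappa$ and $P$ in Condition (D) is also exact on the scale of powers of $\log n$ (Thm.~\ref{thm:phase}). For the first question, we give an explicit coding of a rotation that satisfies (D) but not (B), as well as robust words of positive entropy (Sec.~\ref{sec:examples}). Tab.~\ref{tab:summary} summarises the thresholds.

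Condition (B) goes back to work of Boshernitzan \cite{bosh85} and Veech \cite{veech87} on interval exchanges; a quantitative version for those maps is given in \cite{chaika-constantine}. The closest precedent for a divergence condition is geometric. Following Cheung and Eskin \cite{cheung-eskin}, Trevi\~no \cite{trevino} proved that a translation flow is uniquely ergodic if the squared systole has infinite integral along the Teichm\"uller geodesic (see also \cite{chaika-trevino}, and \cite{trevino-bratteli} for Bratteli diagrams). That theorem suggested to us that a series should replace the $\limsup$. Our argument is combinatorial, and applies to all shift spaces. The proof of preservation in \cite{source} uses the Krohn-Rhodes theorem and the cobounding maps of \cite{density-group}. We use a minimal-rank argument instead, which treats all automata at once and yields a formula for the output frequencies.

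\begin{table}
\caption{Hypotheses that force robustness. Each threshold is exact: beyond it, the parity transducer can destroy letter frequencies. In the first row, $\varphi$ is non-increasing.}
\label{tab:summary}
\begin{tabular}{lll}
\toprule
Frequencies & Complexity & Threshold\\
\midrule
$\epsilon\ge\varphi$ & any & $\sum n\varphi(n)^2=\infty$\\
$\kappa=\Omega(\log^{-a}n)$ & any & $a\le 1/2$\\
$\kappa=\Omega(\log^{-a}n)$ & $O(n)$ & $a\le 1$\\
$\kappa=\Omega(\log^{-a}n)$ & $O(n\log^b n)$ & $a+\min(a,b)\le 1$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}
\subsection{Notation and Terminology}
All alphabets are finite. The letters of a word $x$ are $x(0),x(1),\ldots$, and $x(i,j)$ stands for $x(i)\cdots x(j-1)$. We write $\Lang(x)$ for the set of factors of $x$, $\Lang_n(x)$ for those of length $n$, and $P_x(n)=|\Lang_n(x)|$. An infinite word is \emph{uniformly recurrent} if each of its factors occurs in all sufficiently long factors. It is \emph{effectively} so if its letters, and a bound on ``sufficiently long'', are computable.

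An infinite word $x$ has \emph{uniform frequencies} if for every non-empty word $u$, the proportion of indices in $[k,k+N)$ at which $u$ occurs tends to a limit $f_x(u)$ as $N\to\infty$, uniformly in $k$. We then put $\epsilon_x(n)=\min_{u\in\Lang_n(x)}f_x(u)$ and $\kappa_x(n)=n\epsilon_x(n)$. If all these numbers are positive, then $x$ is uniformly recurrent.

We shall often use \emph{condensation}: if $g\ge0$ is non-increasing and $C\ge2$ is an integer, then the three series $\sum_n ng(n)$, $\sum_n ng(Cn)$ and $\sum_k C^{2k}g(C^k)$ converge or diverge together.

\subsection{Shift Spaces and Measures}
We recall some standard facts \cite{durand-perrin,queffelec}. A \emph{shift} is a non-empty closed subset of $\Sigma^\omega$ that is stable under deleting the first letter. The shift $X$ \emph{generated} by $x$ consists of the infinite words whose factors all lie in $\Lang(x)$. It is \emph{minimal}, i.e., contains no smaller shift, exactly when $x$ is uniformly recurrent. Every shift contains a minimal one.

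An \emph{invariant measure} on $X$ amounts to an assignment of numbers $\mu[u]\ge0$ to non-empty words that vanishes outside $\Lang(x)$, sums to $1$ over the letters, and satisfies
\begin{equation}
\mu[u]=\sum_{a\in\Sigma}\mu[ua]=\sum_{a\in\Sigma}\mu[au].
\label{eq:compat}
\end{equation}
We put $\epsilon_\mu(n)=\min_{u\in\Lang_n(x)}\mu[u]$ and $\kappa_\mu(n)=n\epsilon_\mu(n)$. Note that $\epsilon_\mu$ is non-increasing and $P_x$ is non-decreasing. The shift is \emph{uniquely ergodic} if it has just one invariant measure $\mu$. By Oxtoby's theorem, this happens if and only if $x$ has uniform frequencies, and then $f_x(u)=\mu[u]$.

\subsection{Automata and Transducers}
An \emph{automaton} $(Q,q_\mathsf{init},\Sigma,\delta)$ has a finite state set $Q$ and a transition function $\delta\colon Q\times\Sigma\to Q$, which we extend to words. For a state $q$ and a word $w$, we denote by $\langle q,w\rangle$ the word over $Q\times\Sigma$ whose $i$-th letter is $(\delta(q,w(0,i)),w(i))$. The \emph{run} on $x$ is $\langle q_\mathsf{init},x\rangle$. A \emph{transducer} $\A$ is an automaton together with a substitution $\sigma\colon Q\times\Sigma\to\Gamma^*$, which may erase letters. Its output $\A(x)$ is the image of the run under $\sigma$.

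The \emph{parity transducer} has states $0,1$ and starts in $0$. On reading $b\in\{0,1\}$ in state $q$, it prints $q$ and moves to $q+b \bmod 2$. We call a binary word \emph{fragile} if it is uniformly recurrent and has uniform frequencies, but the letter $1$ has no frequency in the output of the parity transducer, even along prefixes. A fragile word is not robust.

\section{Frequencies and Rauzy Graphs}

\begin{definition}[Condition (D)]
An infinite word $x$ satisfies Condition (D) if the shift it generates has an invariant measure $\mu$ with $\sum_{n\ge1}\kappa_\mu(n)/P_x(n)=\infty$.
\end{definition}

\begin{remark}
\label{rmk:implications}
Since $P_x(n)\epsilon_\mu(n)\le1$, we have
\[
\kappa_\mu(n)/P_x(n)\ \ge\ n\epsilon_\mu(n)^2=\kappa_\mu(n)^2/n .
\]
If $\kappa_\mu(N)\ge c$, then $\kappa_\mu(n)\ge c/2$ for $N/2\le n\le N$, and these $n$ contribute at least $c^2/8$ to $\sum\kappa_\mu(n)^2/n$. Thus Condition (B) implies Condition (D).
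\end{remark}

\begin{theorem}
\label{thm:criterion}
A word that satisfies Condition (D) is uniformly recurrent, and generates a uniquely ergodic shift.
\end{theorem}

The idea is to compare two invariant measures through their ratio. The ratio has a finite amount of ``energy'' to spend over all lengths, but at every length it must vary across a connected graph, and it can only do so at the branching points. Our count of those points is the one Boshernitzan used to bound the number of distinct frequencies \cite{bosh85}.

\begin{proof}
Let $\mu$ witness Condition (D) for $x$, and write $\Lang_n$, $P$, $\epsilon$ for $\Lang_n(x)$, $P_x$, $\epsilon_\mu$. As $\epsilon$ is non-increasing, it never vanishes. It is therefore enough to prove unique ergodicity. Suppose that $\nu\ne\mu$ is an invariant measure, and define
\[
\lambda=\mu+\nu,\qquad r(u)=\frac{\mu[u]}{\lambda[u]},\qquad M_n=\sum_{u\in\Lang_n}\lambda[u]\,r(u)^2 .
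\]
We have $0\le M_n\le1$. For $e\in\Lang_{n+1}$, let $e^-$ and $e^+$ be its prefix and suffix of length $n$. By (\ref{eq:compat}), $r(u)$ is the $\lambda$-weighted average of $r(e)$ over the words $e$ with $e^-=u$, and also over those with $e^+=u$. Expanding the square gives, for either sign,
\begin{equation}
M_{n+1}-M_n=\sum_{e\in\Lang_{n+1}}\lambda[e]\bigl(r(e)-r(e^\pm)\bigr)^2 .
\label{eq:energy}
\end{equation}

Fix a sign, and let $d(u)\ge1$ count the words $e$ with $e^\pm=u$. A term of (\ref{eq:energy}) vanishes if $d(e^\pm)=1$. Hence the number of non-zero terms is at most
\[
\sum_{u\,:\,d(u)\ge2}d(u)\le2\sum_{u\in\Lang_n}(d(u)-1)=2s(n),
\]
where $s(n)=P(n+1)-P(n)$. Since $\lambda[e]\ge\epsilon(n+1)$, the Cauchy-Schwarz inequality yields
\begin{equation}
\sum_{e\in\Lang_{n+1}}|r(e)-r(e^\pm)|\le\sqrt{\frac{2s(n)(M_{n+1}-M_n)}{\epsilon(n+1)}} .
\label{eq:variation}
\end{equation}

Let $\omega_n$ be the difference between the maximum and the minimum of $r$ on $\Lang_n$. The \emph{Rauzy graph} has vertex set $\Lang_n$, and an edge joining $e^-$ to $e^+$ for each $e\in\Lang_{n+1}$. It is connected, because $x$ traces a walk through all its vertices. Following a simple path from a minimum of $r$ to a maximum, and using (\ref{eq:variation}) for both signs, we obtain
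\begin{equation}
\omega_n\sqrt{\epsilon(n+1)}\le\sqrt{8s(n)(M_{n+1}-M_n)} .
\label{eq:oscillation}
\end{equation}

If $r$ is constant on $\Lang_n$, then it equals $1/2$ there. As $\mu\ne\nu$, some $\omega=\omega_{n_0}$ is therefore positive. By the averaging property, $\omega_n\ge\omega$ for all $n\ge n_0$. Let $N\ge n_0$. We sum (\ref{eq:oscillation}) over $N\le n<2N$ and apply Cauchy-Schwarz once more, noting that these $s(n)$ add up to at most $P(2N)$. This gives
\[
\omega^2N^2\,\frac{\epsilon(2N)}{P(2N)}\le8\,(M_{2N}-M_N).
\]
The right-hand sides have a finite sum as $N$ ranges over the powers of $2$. By condensation, $\sum n\epsilon(n)/P(n)$ converges, which contradicts Condition (D).
\end{proof}

\section{Preservation of Condition (D)}

This section is devoted to our main result.

\begin{theorem}
\label{thm:main}
Let $x$ satisfy Condition (D), and let $\A$ be a transducer such that $\A(x)$ is infinite. Then $\A(x)$ has uniform frequencies, and has a uniformly recurrent suffix $y$ that satisfies Condition (D). Moreover, for some integer $C$ and all $n\ge1$,
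\begin{equation}
\epsilon_y(n)\ge\epsilon_x(Cn)/C,\qquad P_y(n)\le C\,P_x(Cn).
\label{eq:transfer}
\end{equation}
If $x$ is effectively uniformly recurrent, then $y$ can be taken to be so as well, and the frequencies of $\A(x)$ are computable.
\end{theorem}

By (\ref{eq:transfer}), Condition (B) and the condition $\sum n\epsilon(n)^2=\infty$ are each preserved too, so the theorem contains \cite[Thm.~7.1]{source}.

We treat runs first, and substitutions afterwards. In the next lemma, the existence of a uniformly recurrent suffix is due to Pritykin \cite{pritykin}. The sets $S(u)$ take over the role that cobounding maps play for permutation automata in \cite{density-group,source}; see \cite{density-rational} for a related use of semigroup methods.

\begin{lemma}
\label{lem:run}
Let $x$ be uniformly recurrent, let $\mu$ be an invariant measure on its shift, and let $z$ be the run on $x$ of an automaton with state set $Q$. Then $z$ has a uniformly recurrent suffix whose shift carries an invariant measure $\nu$ with $\epsilon_\nu(n)\ge\epsilon_\mu(n+C)/|Q|$ for some $C$ and all $n\ge1$.
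\end{lemma}

\begin{proof}
Let $Z$ be a minimal shift contained in the shift generated by $z$, and let $\Lang(Z)$ be its set of factors. The projection of $Z$ to $\Sigma^\omega$ is a shift inside the minimal shift of $x$, and so equals it. Hence for each non-empty $u\in\Lang(x)$, the set
\[
S(u)=\{\delta(q,u)\mid\langle q,u\rangle\in\Lang(Z)\}
\]
is non-empty. Whenever $vuw\in\Lang(x)$, we have
\begin{equation}
S(vuw)\subseteq\delta(S(u),w).
\label{eq:rank}
\end{equation}
Choose $u_0$ for which $m=|S(u_0)|$ is least, and $C$ such that $u_0$ occurs in every word of $\Lang_C(x)$. By (\ref{eq:rank}), $|S(u)|=m$ whenever $|u|\ge C$. For such $u$, the inclusion (\ref{eq:rank}) is thus an equality, and $\delta(\cdot,w)$ is injective on $S(u)$. In particular, $S(u)$ depends only on the last $C$ letters of $u$.

We claim that for non-empty $w$, we have $\langle q,w\rangle\in\Lang(Z)$ if and only if there is $u\in\Lang_C(x)$ with $uw\in\Lang(x)$ and $q\in S(u)$. For the ``only if'' part, extend $\langle q,w\rangle$ by $C$ letters to the left within $\Lang(Z)$, which minimality allows. Conversely, given such a $u$, we have $\delta(q,w)\in S(uw)$. So some $\langle p,uw\rangle\in\Lang(Z)$ satisfies $\delta(p,uw)=\delta(q,w)$. Both $\delta(p,u)$ and $q$ lie in $S(u)$, and by injectivity they coincide. This proves the claim.

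Now choose $t$ with $z(t-C,t)\in\Lang(Z)$. The state at time $t$ lies in $S(x(t-C,t))$. By the claim, the suffix of $z$ starting at $t$ belongs to $Z$. It is therefore uniformly recurrent and generates $Z$. Define
\begin{equation}
\nu[\langle q,w\rangle]=\frac1m\sum_{u\in\Lang_C(x)\,:\,q\in S(u)}\mu[uw],
\label{eq:formula}
\end{equation}
and let $\nu$ vanish on words not of the form $\langle q,w\rangle$. By the claim, $\nu$ vanishes outside $\Lang(Z)$, and is at least $\epsilon_\mu(|w|+C)/m$ on $\langle q,w\rangle\in\Lang(Z)$. It sums to $1$ over the letters because $|S(u)|=m$, and it inherits the first identity in (\ref{eq:compat}) from $\mu$.

It remains to check the second identity. The left extensions of $\langle q,w\rangle$ are the words $\langle p,aw\rangle$ with $\delta(p,a)=q$. For $ua\in\Lang_{C+1}(x)$, the number of $p\in S(u)$ with $\delta(p,a)=q$ is $1$ if $q\in S(ua)$, and $0$ otherwise. The left extensions thus have total mass $\frac1m\sum\mu[uaw]$, summed over the $ua$ with $q\in S(ua)$. Write $ua=bu'$ with $b$ a letter. Since $S(ua)=S(u')$, summing over $b$ gives back (\ref{eq:formula}).
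\end{proof}

The following is a quantitative form of the substitution step in \cite[Sec.~4]{source}.

\begin{lemma}
\label{lem:subst}
Let $z$ be uniformly recurrent with uniform frequencies, and let $\sigma$ be a substitution such that $y=\sigma(z)$ is infinite. Then $y$ is uniformly recurrent with uniform frequencies, and there are $B,R$ such that $\epsilon_y(n)\ge\epsilon_z(Rn)/B$ and $P_y(n)\le BP_z(Rn)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $B=\max_a|\sigma(a)|$, and choose $R$ such that every word of $\Lang_R(z)$ has a letter that is not erased. For $|v|=n$ and $w\in\Lang_{Rn}(z)$, let $N_v(w)$ count the occurrences of $v$ in $\sigma(w)$ that start within $\sigma(w(0))$. As $|\sigma(w(1,Rn))|\ge n-1$, exactly $N_v(z(i,i+Rn))$ occurrences of $v$ in $y$ start within the image of $z(i)$. Every window of $y$ is the image of a window of $z$, up to $2B$ letters. Hence $v$ has the uniform frequency
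\begin{equation}
f_y(v)=\frac{\sum_wN_v(w)f_z(w)}{\sum_a|\sigma(a)|f_z(a)} .
\label{eq:subst}
\end{equation}
The denominator lies in $(0,B]$, and $N_v(w)\ge1$ for some $w$ if $v\in\Lang(y)$. This gives the bound on $\epsilon_y$, and with it uniform recurrence. The bound on $P_y$ holds because $\sum_vN_v(w)\le B$ for each $w$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By Thm.~\ref{thm:criterion}, $x$ is uniformly recurrent with uniform frequencies. Let $z'$ be the suffix of the run given by Lem.~\ref{lem:run}. We have $P_{z'}\le|Q|P_x$ and $\epsilon_\nu(n)\ge\epsilon_x((C+1)n)/|Q|$. By condensation, $z'$ satisfies Condition (D), so it has uniform frequencies by Thm.~\ref{thm:criterion}. Applying Lem.~\ref{lem:subst} to the suffix $y=\sigma(z')$ of $\A(x)$ gives (\ref{eq:transfer}), and $y$ satisfies Condition (D) by condensation again. A finite prefix does not affect uniform frequencies.

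For the last assertion we quote two results. If $x$ is effectively uniformly recurrent, then so is some suffix of $\A(x)$ \cite[Thm.~5.1]{source}. An effectively uniformly recurrent word whose shift is uniquely ergodic has computable frequencies \cite[Lem.~3.2]{source}.
\end{proof}

\section{Failure of Preservation}
\label{sec:failure}

We now show that the thresholds given by Thm.~\ref{thm:main} are exact. Below, $\mu$ denotes an invariant measure on the shift generated by the word in question.

\begin{theorem}
\label{thm:sharp}
Let $\varphi$ be a positive non-increasing function on the positive integers.
\begin{enumerate}
\item If $\sum n\varphi(n)^2=\infty$, then every word with $\epsilon_\mu(n)\ge\varphi(n)$ for all large $n$ is robust.
\item If $\sum n\varphi(n)^2<\infty$, then there is a fragile word $x$ with $\epsilon_x(n)\ge\varphi(n)$ for all large $n$.
\end{enumerate}
\end{theorem}

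\begin{theorem}
\label{thm:phase}
Let $a,b\ge0$, and consider the words $x$ with $\kappa_\mu(n)=\Omega(\log^{-a}n)$ and $P_x(n)=O(n\log^bn)$. If $a+\min(a,b)\le1$, then all of them are robust. Otherwise, one of them is fragile.
\end{theorem}

The positive halves follow from Thm.~\ref{thm:main} and Rmk.~\ref{rmk:implications}. For the negative halves, we build a hierarchy of blocks that is closed under complementation, as in Keane's generalised Morse sequences \cite{keane}. Each block will be located in a subinterval of $[-1,1]$, and passing to a random sub-block will be a step of a random walk. Near the origin, the steps have size about $\kappa$. Intuitively, if their squares are summable, we can arrange for the walk to remember its sign and forget everything else.

\subsection{From Partitions to Words}

Consider a sequence $(V_k,\ell_k)_{k\ge k_0}$, where $V_k\subset(0,1)$ is finite and non-empty, and $\ell_k$ is a positive even integer. Put $L_k=\ell_{k+1}/\ell_k$. Cutting $[-1,1]$ at the points $\pm V_k$ gives a family $\Part_k$ of closed intervals, the \emph{cells} of level $k$. Their endpoints are the \emph{vertices} of level $k$. The cell containing $0$ is \emph{central}, and $O_k$ denotes the union of the two \emph{outer} cells, which contain $\pm1$.

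We give $[-1,1]$ the uniform probability measure, with $L^2$ norm $\|\cdot\|$, and ignore the values of functions at finitely many points. Let $E_k$ be the orthogonal projection that replaces a function by its mean on each cell of $\Part_k$. Put $\psi_K=E_K\cdots E_{k_0}\sgn$, where $\sgn$ is the sign function.

\begin{definition}
The sequence is a \emph{scaffold} if the following hold.
\begin{itemize}
\item[(S1)] For all $k$, we have $V_k\cap V_{k+1}=\emptyset$, and $L_k|I\cap J|/|I|\in16\mathbb{Z}$ for all $I\in\Part_{k+1}$ and $J\in\Part_k$.
\item[(S2)] There is $c>0$ such that for infinitely many $k$, some $K>k$ satisfies $E_K\cdots E_{k+1}\mathbf{1}_{O_k}\ge c$ on every cell.
\item[(S3)] $\inf_K\|\psi_K\|>0$.
\end{itemize}
We denote by $h_k$ the least length of a cell of $\Part_k$, and by $t_k$ the largest number of cells of $\Part_{k-1}$ that meet a single cell of $\Part_k$.
\end{definition}

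\begin{lemma}
\label{lem:realise}
For every scaffold there is a fragile word $x$ such that, whenever $k>k_0$ and $\ell_{k-1}\le n<\ell_k$,
\[
\epsilon_x(n)\ge\frac{h_{k+2}}{2\ell_{k+2}},\qquad P_x(n)\le512\,t_k\,|\Part_k|\,n .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the blocks.}
Let $A_k$ be the alphabet of triples $(p,J,q)$, where $J\in\Part_k$ and $p,q$ are endpoints of $J$, possibly equal. We view such a letter as a directed edge from $p$ to $q$ that lies \emph{on} $J$. Each cell carries four letters, two of which are loops. The \emph{mirror image} of $e=(p,J,q)$ is $\bar e=(-p,-J,-q)$, and $\bar e\ne e$ because $0$ is not a vertex. Let $b_k$ be the loop at $1$.

By (S1), a vertex $v$ of level $k+1$ lies in exactly one cell of level $k$. Let $a_v$ be the loop on that cell at its right endpoint if $v>0$, and at its left endpoint if $v<0$.

Let $e=(p,I,q)\in A_{k+1}$. The letters on the cells of $\Part_k$ that meet $I$ form a connected graph in which in-degrees equal out-degrees. Form the path that consists of $a_pa_p$, an Euler circuit of this graph, a shortest path to the vertex of $a_q$, and finally $a_q$. It has at most $8$ letters on each cell. For every cell $J$ that meets $I$, repeat one loop on $J$ in the Euler circuit until there are exactly $L_k|I\cap J|/|I|\ge16$ letters on $J$. On the outer cells, we choose to repeat $b_k$ and $\bar b_k$. Call the resulting path $\sigma_k(e)$; it has length $L_k$. We make these choices for one letter of each pair $\{e,\bar e\}$, and take the mirror image for the other.

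The substitution $\sigma_k$ maps paths to paths. We write $\sigma_{k,K}=\sigma_k\cdots\sigma_{K-1}$, and record three properties.
\begin{itemize}
\item[(a)] If $e$ lies on $I$, then $\sigma_k(e)$ contains every letter on every cell that meets $I$.
\item[(b)] Any two consecutive letters of $\sigma_{k,K}(e)$ occur consecutively in a single word $\sigma_k(e')$. Indeed, the pairs at the junctions have the form $a_va_v$.
\item[(c)] At least half of the letters of $\sigma_k(e)$ that lie on outer cells are $b_k$ or $\bar b_k$.
\end{itemize}

Let $\ell=\ell_{k_0}$. For $e=(p,J,q)\in A_{k_0}$, put $w_{k_0}(e)=1^\ell$ if $J$ lies to the right of $0$, and $0^\ell$ if it lies to the left. If $J$ is central, put $w_{k_0}(e)=1^{\ell/2}0^{\ell/2}$ for $p>0$, and $0^{\ell/2}1^{\ell/2}$ for $p<0$. Define $w_k=w_{k_0}\circ\sigma_{k_0,k}$. The \emph{block} $w_k(e)$ has length $\ell_k$, and its bitwise complement is $w_k(\bar e)$. Let $Y$ be the shift of all infinite words whose factors occur in blocks.

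\emph{Step 2: averages.}
For $\phi\colon A_k\to\mathbb{R}$ and $e\in A_K$, let $\phi_K(e)$ be the mean of $\phi$ over the letters of $\sigma_{k,K}(e)$. If $\phi$ depends only on the cell, then by construction
\begin{equation}
\phi_K=E_K\cdots E_{k+1}\phi .
\label{eq:averages}
\end{equation}
The intervals $[\min\phi_K,\max\phi_K]$ are nested. Suppose that $\phi$ is \emph{symmetric}, i.e., $\phi(\bar e)=\phi(e)$; then so is each $\phi_K$. Let $k'\ge k$ and $K$ be a pair as in (S2). By (\ref{eq:averages}) and (c), the letters $b_{k'},\bar b_{k'}$ make up a proportion at least $c/2$ of every word $\sigma_{k',K}(e)$, and $\phi_{k'}$ takes the same value on both. The interval therefore shrinks by a factor at most $1-c/2$ between levels $k'$ and $K$; this is Doeblin's argument. Hence $\phi_K$ converges uniformly to a constant $\langle\phi\rangle$. If $\phi$ depends only on the cell, then $\langle\phi\rangle$ is its mean over $[-1,1]$, because each $E_j$ preserves means.

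\emph{Step 3: $Y$ is minimal.}
Fix $k$. By Step 2 and (a), for large $K$ every word $\sigma_{k,K}(e')$ contains $e$ or $\bar e$, for each $e\in A_k$. Likewise, for large $K'$ every word $\sigma_{K+1,K'}(e'')$ contains a letter on the central cell. By (a), $\sigma_{K,K'}(e'')$ then contains a pair $e',\bar e'$, and so $\sigma_{k,K'}(e'')$ contains all of $A_k$. Thus every block of level $k$ occurs in every block of level $K'$. It follows that $Y$ is minimal, and that all blocks are factors of all its elements.

\emph{Step 4: a word without frequencies.}
By (\ref{eq:averages}), the proportion of $1$s in $w_K(e)$ is the value of $(1+\psi_K)/2$ on the cell of $e$. The function $\psi_K$ is odd. By (S3), there is thus $\gamma>0$ such that at every level, some block has proportion at least $1/2+2\gamma$, and its complement has proportion at most $1/2-2\gamma$. By minimality, any factor $v$ of $Y$ occurs within a bounded distance of the start of each long block. So $v$ is a prefix of arbitrarily long factors with proportion above $1/2+\gamma$, and of others with proportion below $1/2-\gamma$. Starting from $v=0$ and alternating these extensions, we obtain $y\in Y$ with $y(0)=0$ in which the letter $1$ has no frequency.

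For a binary word $w$, let $\Delta w$ be the word whose letters are $w(i)+w(i+1)\bmod2$. Put $x=\Delta y$. This word is uniformly recurrent, and the parity transducer maps it to $y$.

\emph{Step 5: the frequencies of $x$.}
Fix a non-empty word $u$. For $e\in A_k$, let $\phi^k(e)$ be the number of occurrences of $u$ in $\Delta w_k(e)$, divided by $\ell_k$. This function is symmetric, since $\Delta$ is blind to complementation. Up to $2\ell_K$ letters, any window of $y$ is a concatenation of blocks of level $K$. Each junction between blocks of level $k$ accounts for at most $|u|$ further occurrences of $u$. Letting the window length and then $K$ grow, we see that the proportion of occurrences of $u$ in windows of $x$ can only accumulate in
\[
\bigl[\,\langle\phi^k\rangle,\ \langle\phi^k\rangle+|u|/\ell_k\,\bigr].
\]
As $k$ is arbitrary, $x$ has uniform frequencies, and $f_x(u)\ge\langle\phi^k\rangle$ for every $k$. In particular, $x$ is fragile.

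Now let $u\in\Lang_n(x)$ with $n<\ell_k$. Then $u=\Delta v$ for a factor $v$ of $y$ that lies within two consecutive blocks of level $k$. By (b), $v$ occurs in a block of level $k+1$. By (a), there is a cell $I\in\Part_{k+2}$ such that $v$ occurs in $w_{k+2}(e)$ for all $e$ on $I$. Hence $\phi^{k+2}\ge\mathbf{1}_{I\cup-I}/\ell_{k+2}$, and $f_x(u)\ge|I|/(2\ell_{k+2})$.

\emph{Step 6: complexity.}
Let $\ell_{k-1}\le n<\ell_k$. A factor of $y$ of length $n+1$ lies in $w_k(e)w_k(e')$ for one of at most $16|\Part_k|$ paths $ee'$. Each such word is a product of at most $16t_k$ powers of blocks of length $\ell_{k-1}\le n$. At most $n$ distinct factors of length $n+1$ lie inside a given power, and at most $n$ cross a given junction. Therefore $P_x(n)\le P_y(n+1)\le16|\Part_k|\cdot32t_kn$.
\end{proof}

To verify (S3), we shall use a consequence of Pythagoras' theorem. For all $\psi,g\in L^2$,
\begin{equation}
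\|E_k\psi-g\|^2\le\|\psi-g\|^2+\|g-E_kg\|^2 ,
\label{eq:pythagoras}
\end{equation}
because $E_k(\psi-g)$ is orthogonal to $g-E_kg$.

\subsection{Scaffolds with a Prescribed Mesh}

\begin{lemma}
\label{lem:mesh}
There is an absolute constant $L$ with the following property. Let $m_1\le m_2\le\cdots$ be positive integers with $m_{i+1}>m_i+i^3$ for all large $i$. Let $(\alpha_k)$ satisfy $0<\alpha_k\le2^{-i}$ for $k\ge m_i$, and suppose that $\sum_i\theta_i<\infty$, where
\[
\theta_i=\Bigl(2^i\sum_{m_i\le k<m_{i+1}}\alpha_k^2\Bigr)^{1/2}.
\]
Then there is a scaffold with $\ell_k=L^k$ such that, for large $i$ and $m_i\le k<m_{i+1}$,
\[
h_k\ge\alpha_k/12,\qquad|\Part_k|\le24\bigl(2^{-i}/\alpha_k+\ln(1/\alpha_k)\bigr).
\]
\end{lemma}

\begin{proof}
We start at $k_0=m_{i_0}$, where $i_0$ is large and will be fixed below. The levels $m_i\le k<m_{i+1}$ form the $i$-th \emph{epoch}. During this epoch, the cells will be small inside $[-2^{-i},2^{-i}]$, and will grow geometrically outside.

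\emph{The mesh.}
Fix $i$. For $m_i\le j\le m_{i+1}$, put $\beta_j=2^{-i}$ if $j\le m_i+i^3$ or $j=m_{i+1}$, and $\beta_j=\alpha_j$ otherwise. For $k$ in the epoch, define
\[
s_k=\max_j2^{-|j-k|}\beta_j,\qquad\rho_k(z)=s_k+\max(0,|z|-2^{-i}).
\]
Then $\alpha_k\le s_k\le2^{-i}$. Since $\sum_{j\in\mathbb{Z}}4^{-|j|}<2$, we have
\begin{equation}
2^i\sum_{m_i\le k<m_{i+1}}s_k^2\le2\bigl((i^3+2)2^{-i}+\theta_i^2\bigr).
\label{eq:budget}
\end{equation}
The function $\rho_k$ is $1$-Lipschitz, and $1/2\le\rho_{k+1}/\rho_k\le2$. Within an epoch, this holds because it holds for $s_{k+1}/s_k$. At the last level $k$ of the epoch, it holds because $2^{-i-1}\le s_k\le2^{-i}$ and $\rho_{k+1}(z)=\max(|z|,2^{-i-1})$.

\emph{The cells.}
We use a Whitney decomposition. Let $\mathcal{D}_k$ consist of the maximal closed dyadic intervals $D\subseteq[0,1]$ with $|D|\le\min_D\rho_k$. They tile $[0,1]$. The parent of $D$ contains a point where $\rho_k<2|D|$, so $|D|\le\rho_k\le4|D|$ on $D$. In particular, the lengths of adjacent intervals differ by a factor of at most $4$. Mark the midpoint of each $D\in\mathcal{D}_k$ if $k$ is even, and the point one third of the way along $D$ if $k$ is odd. Let $V_k$ be the set of marked points.

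Up to reflection, a cell $I\in\Part_k$ meets at most two members of $\mathcal{D}_k$, and contains at least a third of each. Hence
\begin{equation}
\rho_k(z)/12\le|I|\le5\rho_k(z)\qquad(z\in I).
\label{eq:cellsize}
\end{equation}
This gives $h_k\ge\alpha_k/12$. It also gives $|\Part_k|\le12\int_{-1}^1dz/\rho_k(z)$, and the integral is at most $2(2^{-i}/s_k+\ln(1/s_k))$.

\emph{Property (S1).}
The points of $V_k$ are dyadic rationals exactly when $k$ is even, so $V_k\cap V_{k+1}=\emptyset$. Let $I\in\Part_{k+1}$ and $J\in\Part_k$ share a point $z$. Up to sign, each endpoint of $I$ or $J$ is $1$, or is the marked point of a dyadic interval of length at least $\rho_k(z)/32$. Let $2^{-j}$ be the power of $2$ in $(\rho_k(z)/64,\rho_k(z)/32]$. All four endpoints are then multiples of $2^{-j}/6$, whereas $|I|\le10\rho_k(z)<640\cdot2^{-j}$. Thus $|I\cap J|/|I|$ is a fraction with denominator below $3840$, and we may take $L=16\cdot3840!$.

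\emph{Property (S2).}
For $m_i\le k\le m_i+i^3$, we have $s_k=2^{-i}$. Then $\mathcal{D}_k$ consists of $D_0=[0,2^{-i}]$ and $D_j=[2^{j-1-i},2^{j-i}]$ for $1\le j\le i$. Let $m_i\le k<m_i+i^3$, and let $\phi$ be an even function that is constant on the cells of $\Part_k$. Denote by $d_j$ its jump at the marked point of $D_j$.

The interval of radius $|D_j|/6$ around that point lies in $D_j$, and also in a single cell of $\Part_{k+1}$. On it, $E_{k+1}\phi$ is constant, while $\phi$ takes two values that differ by $d_j$, one on each half. Consequently,
\[
\|\phi-E_{k+1}\phi\|^2\ge\frac1{12}\sum_j|D_j|\,d_j^2 .
\]
On the other hand, $|\phi(z)-\phi(1)|\le\sum_j|d_j|\,\mathbf{1}[z\le\max D_j]$ for $z\in[0,1]$, and $\max D_j\le2|D_j|$. By Cauchy-Schwarz,
\[
\Var\phi\le\|\phi-\phi(1)\|^2\le2(i+1)\sum_j|D_j|\,d_j^2 .
\]
Since $\Var E_{k+1}\phi=\Var\phi-\|\phi-E_{k+1}\phi\|^2$, applying $E_{k+1}$ multiplies the variance by at most $1-1/(24(i+1))$.

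Now take $k=m_i$ and $K=m_i+i^3$. The function $E_K\cdots E_{k+1}\mathbf{1}_{O_k}$ has mean at least $1/4$, and variance at most $\exp(-i^3/(24(i+1)))$. It is constant on the cells of $\Part_K$, each of which has measure at least $2^{-i}/24$. For large $i$, it is therefore at least $1/5$ on every cell.

\emph{Property (S3).}
Let $g_i(z)=\max(-1,\min(1,2^iz))$. Both $\|\sgn-g_i\|$ and $\|g_{i+1}-g_i\|$ are at most $2^{-i/2}$, and $\|g_i\|\ge1/2$. Let $k$ be in the $i$-th epoch. By (\ref{eq:cellsize}), the cells of $\Part_k$ on which $g_i$ is not constant have length at most $5s_k$. The inequality $\int_I|g_i-E_kg_i|^2\le|I|^2\int_I|g_i'|^2$ then gives
\[
\|g_i-E_kg_i\|^2\le25\cdot2^is_k^2 .
\]
Let $\eta_i^2$ be the sum of the left-hand sides over the epoch. By (\ref{eq:budget}), $\sum_i\eta_i<\infty$. We apply (\ref{eq:pythagoras}) with $g=g_i$ throughout the $i$-th epoch, and the triangle inequality when the epoch changes. For $K$ in any epoch $i\ge i_0$, this yields
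\[
\|\psi_K-g_i\|\le2^{-i_0/2}+\sum_{j\ge i_0}\bigl(\eta_j+2^{-j/2}\bigr).
\]
We choose $i_0$ so that the right-hand side is at most $1/4$. Then $\|\psi_K\|\ge1/4$ for all $K$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:sharp}]
Only item (2) remains. For $k\ge3$, put $\alpha_k=24L^k\varphi(L^{k-3})$. By condensation, $\sum\alpha_k^2<\infty$. Choose $m_i\ge3$ with $m_{i+1}>m_i+i^3$ and $\sum_{k\ge m_i}\alpha_k^2\le4^{-i}$. Then $\alpha_k\le2^{-i}$ for $k\ge m_i$, and $\theta_i\le2^{-i/2}$. Lem.~\ref{lem:mesh} and Lem.~\ref{lem:realise} give a fragile word $x$ such that, for large $k$ and $L^{k-1}\le n<L^k$,
\[
\epsilon_x(n)\ge\frac{\alpha_{k+2}}{24L^{k+2}}=\varphi(L^{k-1})\ge\varphi(n).\qedhere
\]
\end{proof}

\begin{remark}
The same threshold is exact for unique ergodicity itself. Suppose that $\sum n\varphi(n)^2<\infty$. Apply Thm.~\ref{thm:sharp}(2) to $2\varphi(\lceil n/2\rceil)$, and then Lem.~\ref{lem:run} to the parity automaton. We obtain a minimal shift that is not uniquely ergodic, and has an invariant measure $\nu$ with $\epsilon_\nu(n)\ge\varphi(n)$ for all large $n$. By Thm.~\ref{thm:criterion}, no such shift exists when the series diverges.
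\end{remark}

\subsection{Scaffolds with Boundedly Many Cells}

\begin{lemma}
\label{lem:linear}
For every $a>1$, there is a fragile word $x$ with $P_x(n)=O(n)$ and $\kappa_x(n)=\Omega(\log^{-a}n)$.
\end{lemma}

\begin{proof}
Fix an integer $d\ge1$ with $(1+1/d)(1+6/d)\le a$. Let $N_k$ be the least power of $2$ with $N_k^d\ge k^{1+1/d}$. Take $k_0$ so large that for $k\ge k_0$ we have $N_k\ge2^{d+3}$ and $N_{k+1}\in\{N_k,2N_k\}$, and that $3\sum_{k\ge k_0}N_k^{-d}\le1/4$. Put $c_k=1$ for even $k$ and $c_k=3$ for odd $k$. Let $\ell_{k_0}=2$, and
\begin{gather*}
V_k=\{c_kN_k^{-j}\mid1\le j\le d\},\\
L_k=96(N_{k+1}-1)(N_{k+1}-3).
\end{gather*}
We give each cell an \emph{index}, counting inwards from $0$ for the outer cells to $d$ for the central one.

For (S1), note first that $V_k\cap V_{k+1}=\emptyset$. Let $N=N_{k+1}$, and let $I\in\Part_{k+1}$ be a cell of index $j<d$, say to the right of $0$. The points $c_kN_k^{-j'}$ with $j'\ge j+2$ are at most $3\cdot2^dN^{-j-2}<N^{-j-1}$, and so lie outside $I$. The other points of $V_k$, and the endpoints of $I$, are multiples of $N^{-j-1}$. In this unit, $|I|$ is $N-1$, $3(N-1)$ or $N-3$. For the central cell, we use the unit $N^{-d}$, in which its length is $2$ or $6$. In all cases, the length divides $L_k/16$.

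For (S2), observe that $N_k$ doubles only $O(\log K)$ times up to level $K$. It is therefore constant on $[k,k+2d]$ for infinitely many $k$. In such a range, at least $2/3$ of a cell of odd level and index $j$ is covered by the cells of the preceding level with index $\max(j-1,0)$. At least $2/3$ of a cell of even level and index $j$ is covered by those with index $j$. Among $2d$ consecutive levels, $d$ are odd, so (S2) holds with $K=k+2d$ and $c=(2/3)^{2d}$.

For (S3), we have $\|\sgn-E_k\sgn\|^2=c_kN_k^{-d}$, the measure of the central cell. By (\ref{eq:pythagoras}), $\|\psi_K-\sgn\|^2\le1/4$ for all $K$.

We now apply Lem.~\ref{lem:realise}. As every level has $2d+1$ cells, $P_x(n)=O(n)$. For $\ell_{k-1}\le n<\ell_k$, we have $k=O(\log n)$ and $h_{k+2}\ge N_{k+2}^{-d}$. Therefore
\[
\kappa_x(n)\ge\frac{h_{k+2}}{2L_{k-1}L_kL_{k+1}}=\Omega\bigl(N_{k+2}^{-d-6}\bigr)=\Omega(k^{-a}).\qedhere
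\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:phase}]
The bound $P_x\le1/\epsilon_\mu$ shows that
\[
\kappa_\mu(n)/P_x(n)=\Omega\bigl(n^{-1}\log^{-a-\min(a,b)}n\bigr).
\]
So Condition (D) holds if $a+\min(a,b)\le1$.

Suppose that $a+\min(a,b)>1$. If $a>1$, we use Lem.~\ref{lem:linear}. Otherwise, there is $b'$ with $0<b'<\min(a,b)$ and $a+b'>1$. Put $\alpha_k=k^{-a}$ and $m_i=\lceil2^{i/(a-b')}\rceil$. Then $\alpha_k\le2^{-i}$ for $k\ge m_i$, and $2^{-i}=\Theta(k^{b'-a})$ during the $i$-th epoch. Moreover, $\theta_i^2=O(m_i^{1-a-b'})$ decays geometrically. Lem.~\ref{lem:mesh} gives a scaffold with $h_k=\Omega(k^{-a})$, $|\Part_k|=O(k^{b'})$ and $t_k\le L$. Since $k=\Theta(\log n)$ when $L^{k-1}\le n<L^k$, Lem.~\ref{lem:realise} provides the required word.
\end{proof}

\section{Robustness without Condition (B)}
\label{sec:examples}

We return to the question from \cite{source}. Our first example shows that Condition (D) is strictly weaker than Condition (B), even among codings of rotations.

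\begin{proposition}
\label{prop:rotation}
There is a coding $x$ of an irrational rotation that satisfies Condition (D), and is hence robust, but has $\kappa_x(n)\to0$.
\end{proposition}

\begin{proof}
In this proof, $\|\cdot\|$ is the distance to the nearest integer. Let $\alpha=[0;a_1,a_2,\ldots]$ with $a_k=k+10$, and let $q_k$ be the denominators of its convergents, so that $q_{k+1}\ge11q_k$. We recall that $1/(2q_{k+1})<\|q_k\alpha\|<1/q_{k+1}$, and that $\|j\alpha\|\ge\|q_k\alpha\|$ for $0<|j|<q_{k+1}$. Put $r_k=q_0+\cdots+q_k\le1.1q_k$, and let $\beta=\lim r_k\alpha$ in $\mathbb{R}/\mathbb{Z}$. Summing the tail gives
\[
1/(3q_{k+2})\le\|\beta-r_k\alpha\|\le2/q_{k+2}.
\]

Cut the circle at $\beta$ and at $0,-\alpha,\ldots,-J\alpha$, where $J$ is large enough for all the resulting half-open arcs to be shorter than $1/2$. Let $x$ code an orbit of the rotation by $\alpha$ with respect to these arcs. An intersection of arcs shorter than $1/2$ is connected. Hence the factors of length $n$ correspond bijectively to the arcs cut out by the points $-j\alpha$ with $0\le j<n+J$ and $\beta-j\alpha$ with $0\le j<n$. By equidistribution, their uniform frequencies are the lengths of these arcs. Thus $P_x(n)\le2n+J$, and $\epsilon_x(n)$ is the least distance between two of the points.

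If $2q_k<n\le2q_{k+1}$, then $\epsilon_x(n)\le\|\beta-r_k\alpha\|$, and so $\kappa_x(n)\le4/a_{k+2}$. This shows that $\kappa_x(n)\to0$.

If $n+J\le q_{k+1}/2$, then the distances have the form $\|j\alpha\|$ with $j\ne0$, or $\|\beta-j\alpha\|$, where $|j|<q_{k+1}/2$. Apart from $\|\beta-r_k\alpha\|$, they are all at least $1/(2q_{k+1})-2/q_{k+2}$. Hence $\epsilon_x(n)\ge1/(3q_{k+2})$. For large $k$, the integers $q_k<n\le q_{k+1}/3$ therefore contribute $\Omega(1/a_{k+2})$ to $\sum\epsilon_x(n)$. This series diverges, and Condition (D) follows.
\end{proof}

Our second example shows that robustness puts essentially no restriction on complexity. It adapts the block constructions of uniquely ergodic shifts with positive entropy due to Hahn and Katznelson \cite{hahn-katznelson} and Grillenberger \cite{grillenberger}.

\begin{proposition}
\label{prop:entropy}
For every $0<h<\ln|\Sigma|$, there is a robust, uniformly recurrent word $x\in\Sigma^\omega$ with $P_x(n)\ge e^{hn}$, and hence $\epsilon_x(n)\le e^{-hn}$, for all $n$.
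\end{proposition}

\begin{proof}
Let $(\mathcal{B}_k,v_k)_{k\ge1}$ list, each infinitely often, all pairs of an automaton over $\Sigma$ and a non-empty word over the alphabet of its runs. We construct sets $W_k\subseteq\Sigma^{\ell_k}$ with $|W_k|>e^{h\ell_k}$, starting from $W_1=\Sigma$.

Given $W_k$, let $p_k$ be a concatenation of all its elements, and let $Q$ be the state set of $\mathcal{B}_k$. Consider the words $p_kw$ with $w\in W_k^N$, which have length $\ell=(|W_k|+N)\ell_k$. Classify such a word $u$ by recording, for each $q\in Q$, the state $\delta(q,u)$ and the number of occurrences of $v_k$ in $\langle q,u\rangle$. There are at most $(|Q|(\ell+1))^{|Q|}$ classes, which is polynomial in $N$. For large $N$, we thus have $\ell\ge k|v_k|$, and some class has more than $e^{h\ell}$ elements. We take this class as $W_{k+1}$.

Each $p_k$ is a prefix of $p_{k+1}$; let $x$ be the limit. For every $k$, it is a concatenation of words of $W_{k+1}$, all of which begin with $p_k$. So $x$ is uniformly recurrent and $P_x(\ell_k)>e^{h\ell_k}$. As $P_x$ is submultiplicative, $P_x(n)\ge e^{hn}$ for all $n$.

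All words of $W_{k+1}$ act in the same way on the states of $\mathcal{B}_k$. In the run of $\mathcal{B}_k$ on $x$, the states at the multiples of $\ell_{k+1}$ are therefore eventually periodic, and so are the numbers of occurrences of $v_k$ within the successive blocks. Occurrences that cross a junction have density at most $1/k$. Hence the upper and lower uniform densities of $v_k$ in this run differ by at most $1/k$. Since each pair is listed infinitely often, every run on $x$ has uniform frequencies. Every run also has a uniformly recurrent suffix by Lem.~\ref{lem:run}, and we conclude with Lem.~\ref{lem:subst}.
\end{proof}

\section{Discussion}

Thm.~\ref{thm:sharp} determines which non-increasing lower bounds on frequencies guarantee robustness. It does not characterise the robust words one by one. Such a characterisation needs more than the order of decay of $\epsilon$: frequencies are exponentially small in the robust words of Prop.~\ref{prop:entropy}, whereas there are fragile words with $\kappa(n)\ge1/\log n$ for large $n$.

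For linear complexity, we have found the exact exponent but not an exact series. We do not know whether a fragile word of linear complexity can have $\kappa(n)=\Omega(1/(\log n\,(\log\log n)^2))$. Nor do we know whether the words of Lem.~\ref{lem:linear} can be replaced by codings of interval exchanges; a related question for translation flows is raised in \cite{chaika-trevino}.

Finally, under Condition (D), formulas (\ref{eq:formula}) and (\ref{eq:subst}) express each frequency of $\A(x)$ as a quotient of two finite integer combinations of frequencies of $x$. For a fixed $x$ and $\A$, these formulas depend only on finite data, namely $C$, the sets $S(u)$ for $|u|=C$, and $R$. Computing the sets $S(u)$ and a valid $C$ from $\A$ is the counterpart of the problem on return groups raised in \cite[Sec.~8]{source}, and we leave it open.

\begin{thebibliography}{99}

\bibitem{source}
V.~Berth\'e, H.~Goulet-Ouellet, T.~Karimov, D.~Perrin, and M.~Vahanwala.
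Preservation theorems for transducer outputs. arXiv:2606.30013, 2026.

\bibitem{density-group}
V.~Berth\'e, H.~Goulet-Ouellet, C.-F.~Nyberg-Brodda, D.~Perrin, and K.~Petersen.
Density of group languages in shift spaces. arXiv:2403.17892, 2024.

\bibitem{density-rational}
V.~Berth\'e, H.~Goulet-Ouellet, and D.~Perrin.
Density of rational languages under shift invariant measures. In \emph{ICALP 2025}, LIPIcs 334, article 143, 2025.

\bibitem{bosh85}
M.~Boshernitzan.
A condition for minimal interval exchange maps to be uniquely ergodic. \emph{Duke Math. J.}, 52:723--752, 1985.

\bibitem{bosh92}
M.~Boshernitzan.
A condition for unique ergodicity of minimal symbolic flows. \emph{Ergodic Theory Dynam. Systems}, 12:425--428, 1992.

\bibitem{chaika}
J.~Chaika.
Skew products over rotations with exotic properties. arXiv:1105.3632, 2011.

\bibitem{chaika-constantine}
J.~Chaika and D.~Constantine.
Quantitative shrinking target properties for rotations and interval exchanges. arXiv:1201.0941, 2012.

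\bibitem{chaika-trevino}
J.~Chaika and R.~Trevi\~no.
Logarithmic laws and unique ergodicity. arXiv:1603.00076, 2016.

\bibitem{cheung-eskin}
Y.~Cheung and A.~Eskin.
Unique ergodicity of translation flows. \emph{Fields Inst. Commun.}, 51:213--221, 2007.

\bibitem{durand-perrin}
F.~Durand and D.~Perrin.
\emph{Dimension Groups and Dynamical Systems}. Cambridge University Press, 2022.

\bibitem{grillenberger}
C.~Grillenberger.
Constructions of strictly ergodic systems I. Given entropy. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 25:323--334, 1973.

\bibitem{hahn-katznelson}
F.~Hahn and Y.~Katznelson.
On the entropy of uniquely ergodic transformations. \emph{Trans. Amer. Math. Soc.}, 126:335--360, 1967.

\bibitem{keane}
M.~Keane.
Generalized Morse sequences. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 10:335--353, 1968.

\bibitem{pritykin}
Yu.~L.~Pritykin.
Finite-automaton transformations of strictly almost-periodic sequences. \emph{Math. Notes}, 80:710--714, 2006.

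\bibitem{queffelec}
M.~Queff\'elec.
\emph{Substitution Dynamical Systems: Spectral Analysis}. Lecture Notes in Mathematics 1294, Springer, second edition, 2010.

\bibitem{trevino}
R.~Trevi\~no.
On the ergodicity of flat surfaces of finite area. \emph{Geom. Funct. Anal.}, 24:360--386, 2014.

\bibitem{trevino-bratteli}
R.~Trevi\~no.
Flat surfaces, Bratteli diagrams, and unique ergodicity \`a la Masur. arXiv:1604.03572, 2016.

\bibitem{veech69}
W.~A.~Veech.
Strict ergodicity in zero dimensional dynamical systems and the Kronecker-Weyl theorem mod 2. \emph{Trans. Amer. Math. Soc.}, 140:1--33, 1969.

\bibitem{veech87}
W.~A.~Veech.
Boshernitzan's criterion for unique ergodicity of an interval exchange transformation. \emph{Ergodic Theory Dynam. Systems}, 7:149--153, 1987.

\end{thebibliography}

\end{document}
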